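\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\textsc{Bifurcation diagrams and invariant tori for the full Sachs optical system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bifurcation diagrams for gravitational focusing are known for congruences that have either shear or vorticity. We unfold the Sachs optical system with both present. For the three-parameter quadratic family, which contains the two known families as invariant planes, we classify the asymptotic behaviour of all orbits at all parameter values. For null congruences we then allow arbitrary symmetric terms of higher order. Under one explicit genericity condition on the nine cubic coefficients, the averaged system has at most one limit cycle. This cycle is always hyperbolic, and a single modular coefficient fixes its stability. It occurs for an open set of cubic terms and gives an invariant two-torus, quasi-periodic for a set of parameters of positive measure. This proves, for the full system, the positive-measure part of a conjecture of Cotsakis. Each motion on the torus is realized by a caustic-free congruence in an exact solution of the Einstein equations that obeys the energy conditions.
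\end{abstract}

\tableofcontents

\section{Introduction}
The singularity theorems \cite{pen65,hp70} rest on the focusing of geodesic congruences. Focusing is governed by the Sachs equations \cite{sachs} for three optical scalars: the convergence $\rho$, the shear $\sigma$ and the vorticity $\omega$. Shear promotes focusing and vorticity opposes it.

Cotsakis \cite{cot} proposed to regard the curvature terms in these equations as perturbations of a degenerate vector field, and to study them by unfolding that field. He gave bifurcation diagrams for two planar subsystems: the Newman-Penrose-Raychaudhuri (NPR) system, where $\omega=0$, and the convergence-vorticity (CV) system, where $\sigma=0$. The most distinctive feature of the second diagram is a stable limit cycle on a stratum called $\alpha$. It is produced by cubic terms, and it is unique by a theorem of \.Zo\l\k{a}dek \cite{zol}. In Section 8.2.4 of \cite{cot} it is conjectured that the flow on this stratum becomes quasi-periodic on invariant two-tori, for a dense set of parameters of positive measure.

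A planar flow has no invariant two-torus, and neither subsystem can describe a competition between shear and vorticity. This leaves two questions:
\begin{enumerate}
\item What is the bifurcation diagram when shear and vorticity are both present?
\item Does the full system have invariant tori, and if so, how many and with what stability?
\end{enumerate}
These questions are the subject of the present paper.

The programme of \cite{cot} has since been reviewed \cite{cotrev} and extended to cosmological equations \cite{cotfl,cot26}, but we know of no unfolding of the three optical equations together. For prescribed curvature the Sachs equations form a matrix Riccati equation, studied recently for plane waves in \cite{hs}. There the curvature does not respond to the optical scalars, as it does in an unfolding. On the dynamical side, the passage from a hyperbolic cycle of an averaged system to a torus is well understood \cite{pnc,np}, and it has been used to bound numbers of tori from below \cite{agn}. We use that theory as it stands. Our main contribution is a sharp \emph{upper} bound for the cycles of the averaged Sachs system, valid for all generic cubic terms.

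The paper is organized as follows. Section 2 summarizes the results, and Section 3 collects the general tools. Section 4 introduces the unfoldings. Sections 5--7 treat the quadratic family, the averaged system and the tori. Section 8 realizes the motions in spacetime, and Section 9 discusses the scope of the results.

\section{Summary of the results}
An unfolding of the full system has three parameters. The Ricci parameter is $\mu_1$, while $\mu_2$ and $\mu_3$ are linear growth rates for the shear and the vorticity.

Theorem \ref{global} treats the quadratic family, globally in both phase space and parameter space. Its diagram has sixteen open strata, and it contains a wall $\mu_2=\mu_3$ that neither planar diagram can detect. When $\mu_1>0$ and $\mu_2>\mu_3$, any amount of shear forces focusing, however large the vorticity. When $\mu_2<\mu_3$, focusing is possible only up to an explicit time.

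The main result is Theorem \ref{unique}. It concerns null congruences near the ray $\mu_1>0$, $\mu_2=\mu_3=0$, where the quadratic family is integrable and the cubic terms decide the dynamics. We define two polynomials $c$ and $\D$ in the cubic coefficients. If $c\D\neq0$, the averaged system has at most one closed orbit. That orbit is hyperbolic, and it attracts exactly when $c\D<0$. This is a counterpart, for tori of the full system, of the uniqueness of the CV limit cycle. Proposition \ref{exist} shows that the bound is attained for an open set of cubic terms.

Theorem \ref{tori} transfers these statements to the unfolding itself, with arbitrary terms of order four and higher. Corollary \ref{conj} gives attracting quasi-periodic tori over the stratum $\alpha$, and Theorem \ref{wave} realizes the motions on them in plane-wave spacetimes.

\section{Bifurcation theory: averaging, tori, and recurrence}
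\subsection{Averaging}
Consider a $C^\infty$ system
\begin{equation}\label{std}
dx/d\phi=\epsilon F(\phi,x,\epsilon),
\end{equation}
which is $2\pi$-periodic in $\phi$, with $x$ in an open subset of $\mathbb R^2$. Let $Y(x)$ be the mean of $F(\cdot,x,0)$. We call an invariant torus \emph{quasi-periodic} if the return map on its section $\phi=0$ is conjugate to an irrational rotation. The following is known.

\begin{theorem}\label{avg}
For small $\epsilon>0$, a hyperbolic equilibrium of $Y$ gives a hyperbolic periodic orbit of \eqref{std}, and a hyperbolic cycle of $Y$ gives a normally hyperbolic invariant torus of class $C^4$. In both cases the stability type is preserved. The orbit or torus depends continuously on parameters, and it contains every complete orbit that stays in a certain neighbourhood independent of $\epsilon$. For every $\epsilon_1>0$, the torus is quasi-periodic for a set of $\epsilon\in(0,\epsilon_1)$ of positive measure.
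\end{theorem}

For periodic orbits see \cite[Sect.~4.1]{gh}. The existence, regularity and stability of the torus, and the last assertion, are the first-order case of \cite[Theorem A]{np}. The remaining assertions follow from the persistence theorem \cite[Theorem 4.1]{hps}, applied to the $\lfloor1/\epsilon\rfloor$-th iterate of the return map. This iterate converges with all derivatives to the time-$2\pi$ map of $Y$.

\subsection{Recurrence}
An orbit is \emph{recurrent} if it lies in its own forward limit set. We shall use a standard consequence of Conley's theory \cite{conley}.

\begin{lemma}\label{chain}
Let $Y$ be a smooth planar vector field. Let $P_j=\mathrm{id}+\epsilon_j(Y+o(1))$ be diffeomorphisms defined near a compact set, with $\epsilon_j\downarrow0$ and the error uniform. Let $\Lambda_j$ be the closure of a recurrent orbit of $P_j$ in that set. Then every Hausdorff limit $\Lambda$ of the $\Lambda_j$ is invariant under $Y$. If all equilibria and cycles of $Y$ are hyperbolic and there is no saddle connection, then $\Lambda$ is one equilibrium or one cycle.
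\end{lemma}

\begin{proof}
Give each step of $P_j$ the duration $\epsilon_j$. By Gronwall's inequality, orbits of $P_j$ approximate those of $Y$ on bounded time intervals, so $\Lambda$ is invariant. A recurrent orbit passes from near any point of $\Lambda_j$ to near any other, after an arbitrarily long time. Cutting such passages into pieces of bounded duration shows that $\Lambda$ is internally chain transitive. It therefore has no proper attractor or repeller.

Under the last hypothesis, if $\Lambda$ contains a sink, a source or a cycle, it must equal that set. Otherwise the Poincar\'e-Bendixson theorem shows that every orbit in $\Lambda$ tends to a saddle in both directions of time. Then $\Lambda$ consists of saddles, and it is connected.
\end{proof}

\section{A bifurcation theory approach to the full Sachs system}
\subsection{The basic system}
In the notation of \cite{cot}, the Sachs equations are
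\begin{equation}\label{sachs}
\dot\rho=\rho^2+\sigma^2-\omega^2+\mathcal R,\qquad
\dot\sigma=n\rho\sigma+\mathcal W,\qquad
\dot\omega=n\rho\omega,
\end{equation}
where $\mathcal R$ and $\mathcal W$ are the Ricci and Weyl terms. For $n=2$ they are exact for a null geodesic congruence $l^a$ with real shear, and $\mathcal R=\frac12R_{ab}l^al^b$. The value $n=3$ is used in \cite{cot} for timelike congruences. That case is a model, since the exact timelike equations have further quadratic terms. An orbit \emph{focuses} if $\rho\to+\infty$ in finite time.

\subsection{The unfoldings}
For $\mathcal R=\mathcal W=0$, the field \eqref{sachs} commutes with $\sigma\to-\sigma$ and with $\omega\to-\omega$. As in \cite{cot}, we consider perturbations that keep these symmetries.

A smooth symmetric family has the form $(F_1,\sigma F_2,\omega F_3)$, with each $F_i$ even in $\sigma$ and in $\omega$. Suppose that at zero parameter its 2-jet at the origin is the curvature-free Sachs field. A parameter-dependent shift of $\rho$ makes $\partial_\rho F_1(0)=0$. In a generic three-parameter family the values $\mu_i=F_i(0)$ can then serve as parameters. With $X=(\rho,\sigma,\omega)$, Taylor's theorem gives
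\begin{equation}\label{unf}
\begin{split}
\dot\rho&=\mu_1+\rho^2+\sigma^2-\omega^2+\rho Q_1+O(|\mu||X|^2+|X|^4),\\
\dot\sigma&=\sigma\big(\mu_2+n\rho+Q_2+O(|\mu||X|+|X|^3)\big),\\
\dot\omega&=\omega\big(\mu_3+n\rho+Q_3+O(|\mu||X|+|X|^3)\big),
\end{split}
\end{equation}
where
\begin{equation}
Q_i=a_i\rho^2+b_i(\omega^2-\sigma^2)+c_i\sigma^2,\qquad i=1,2,3.
\end{equation}
We call any symmetric $C^\infty$ family \eqref{unf} an \emph{unfolding}. By symmetry we may take $\sigma,\omega\geq0$.

\section{The bifurcation diagram of the quadratic family}
In this section $n>1$ is arbitrary, and we study
\begin{equation}\label{quad}
\dot\rho=\mu_1+\rho^2+\sigma^2-\omega^2,\qquad
\dot\sigma=\sigma(\mu_2+n\rho),\qquad
\dot\omega=\omega(\mu_3+n\rho).
\end{equation}
The planes $\omega=0$ and $\sigma=0$ carry the NPR and CV families of \cite{cot}. Changing the signs of $t,\rho,\mu_2,\mu_3$ preserves \eqref{quad}, so it suffices to describe the future.

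\subsection{The fixed branches}
Put $\delta=\mu_2-\mu_3$ and $K_i=\mu_1+\mu_i^2/n^2$ for $i=2,3$. When $\mu_1\leq0$, put $r=\sqrt{-\mu_1}$. For $\omega>0$, the last two equations give
\begin{equation}\label{ratio}
\sigma/\omega=(\sigma_0/\omega_0)\,e^{\delta t}.
\end{equation}
So for $\delta\neq0$ all equilibria lie in the two planes. They are:
\begin{enumerate}
\item $\E_\pm=(\pm r,0,0)$, for $\mu_1\leq0$. The eigenvalues are $\pm2r$, $\mu_2\pm nr$ and $\mu_3\pm nr$.
\item $\E_\sigma=(-\mu_2/n,\sqrt{-K_2},0)$, for $K_2<0$. This is a saddle in its plane, and the transverse eigenvalue is $-\delta$.
\item $\E_\omega=(-\mu_3/n,0,\sqrt{K_3})$, for $K_3>0$. In its plane the trace is $-2\mu_3/n$ and the determinant is $2nK_3$. The transverse eigenvalue is $\delta$.
\end{enumerate}

\subsection{Global dynamics}
\begin{theorem}\label{global}
An orbit of \eqref{quad} either focuses or exists for all $t\geq0$. Moreover:
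\begin{enumerate}
\item Let $\delta>0$ and $\sigma_0>0$. If $\mu_1>0$, the orbit focuses no later than
\[
\delta^{-1}\ln\max(1,\omega_0/\sigma_0)+\pi/\sqrt{\mu_1}.
\]
If $\mu_1\leq0$, it focuses or tends to one of $\E_\pm,\E_\sigma$, and it always focuses when $\mu_2>nr$.
\item Let $\delta<0$ and $\omega_0>0$. The orbit can focus only if $\sigma_0>\omega_0$, and no later than $|\delta|^{-1}\ln(\sigma_0/\omega_0)$. An orbit that does not focus
\begin{enumerate}
\item tends to $\E_\omega$, if $K_3>0$ and $\mu_3>0$;
\item tends to $\E_\omega$ or to a closed orbit in $\sigma=0$, if $\mu_1>0$ and $\mu_3=0$;
\item is unbounded, if $\mu_1>0$ and $\mu_3<0$;
\item tends to $\E_-$ or $\E_+$, if $\mu_1\leq0$ and $\mu_3\leq nr$.
\end{enumerate}
In (c) and (d), the one-dimensional stable manifold of $\E_\omega$ is excepted whenever $\E_\omega$ exists.
\item Let $\delta=0$. Each plane $\sigma=\kappa\omega$ is invariant. It carries a copy of the CV family if $\kappa<1$, and of the NPR family if $\kappa>1$. If $\kappa=1$, then $\dot\rho=\mu_1+\rho^2$.
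\end{enumerate}
\end{theorem}

Parts 1 and 2 include the NPR and CV planes, so they also describe the copies in part 3.

\begin{proof}
\emph{Step 1: Breakdown is focusing.} Let the maximal time $T$ be finite. If $\rho$ were bounded above, then $\sigma$ and $\omega$ would be bounded and $\dot\rho$ bounded below, and the solution would extend. So $\rho$ is unbounded above. By \eqref{ratio}, $\sigma^2-\omega^2$ does not change sign near $T$. The derivative of $\arctan\rho$ is therefore bounded on one side. Hence $\arctan\rho$ has a limit, and $\rho\to+\infty$.

\emph{Step 2: The case $\delta>0$.} Once $\sigma\geq\omega$ we have $\dot\rho\geq\mu_1+\rho^2$, which gives the bound for $\mu_1>0$.

Let $\mu_1\leq0$, and let the orbit exist for all $t\geq 0$. For large $t$,
\[
\dot\rho\geq\rho^2-r^2+\sigma^2/2 .
\]
So $\rho$ is bounded below, and $\rho\leq r$, since otherwise it would blow up. Integration bounds $\int_t^{t+1}\sigma^2$ uniformly in $t$. As $\dot\sigma/\sigma$ is bounded, so is $\sigma$, and $\omega$ decays exponentially by \eqref{ratio}. The bounded function $V=\mu_1\rho+\rho^3/3+(\rho+\mu_2/n)\sigma^2$ satisfies
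\[
\dot V=V_\rho^2+\tfrac n2V_\sigma^2-\omega^2V_\rho .
\]
Thus $|\nabla V|^2$ is integrable and uniformly continuous in $t$, and it tends to zero. The critical points of $V$ are $\E_\pm$ and $\E_\sigma$, so the orbit tends to one of them. If $\mu_2>nr$ this is impossible, because $\E_\sigma$ is absent and $\sigma$ grows near $\E_\pm$.

\emph{Step 3: An energy for $\delta<0$.} Start at a time when $\sigma<\omega$. Then $p=1-\sigma^2/\omega^2$ is positive and nondecreasing, and it tends to $1$. Put $\gamma=\mu_3/n$ and $L=\omega^{-1/n}$, so that $\dot L=-(\rho+\gamma)L$. We obtain an equation of Ermakov-Pinney type (cf.\ \cite{pinney}),
\begin{equation}\label{erm}
\ddot L+2\gamma\dot L+K_3L=pL^{1-2n}.
\end{equation}
Its energy satisfies
\[
E=\frac{\dot L^2}{2}+\frac{K_3L^2}{2}+\frac{pL^{2-2n}}{2n-2},\qquad
\dot E=-2\gamma\dot L^2+\frac{\dot pL^{2-2n}}{2n-2}.
\]
Let $\tilde E$ be the same expression with $K_3$ replaced by $1$. Then $d\tilde E/dt\leq C\tilde E$ for some constant $C$. So $L$, $1/L$ and $\dot L$ are bounded on bounded intervals, and the orbit does not focus. With \eqref{ratio}, this proves the first claim of part 2.

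\emph{Step 4: Cases (a)--(c).} Let $K_3>0$. If $E$ converges, the limit set is a compact invariant subset of $\{\sigma=0,\ \omega>0\}$ on which $E$ is constant. For $\gamma\neq0$ this forces $\dot L=0$ on the limit set, which is then $\E_\omega$. For $\gamma=0$ the level sets of $E$ are $\E_\omega$ and closed orbits.

If $\gamma\geq0$, then $E/p$ is nonincreasing and $E$ converges. This proves (a) and (b).

If $\gamma<0$, then $E$ is nondecreasing, so $E\to\infty$ off the stable manifold of $\E_\omega$. Since $E/L^2$ is a polynomial in $X$, a bounded orbit would then have $L\to\infty$, and so $\sigma,\omega\to0$. For $\mu_1>0$ this gives $\dot\rho\geq\mu_1/2$ eventually, a contradiction. This proves (c).

\emph{Step 5: Case (d).} We first show that $L$ has a limit in $[0,\infty]$. If $K_3\leq0$, then $e^{2\gamma t}\dot L$ increases by \eqref{erm}, so $L$ is eventually monotone.

If $K_3>0$, then $\gamma<-r$ and $E\to\infty$. Suppose $L$ has no limit. Then it crosses some level upwards at arbitrarily late times, with arbitrarily large $\dot L$. Hence $\rho<r$ at some time. This persists, because $\dot\rho<\rho^2-r^2$. It gives $\dot L/L>-r-\gamma>0$, a contradiction.

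The limit cannot be finite. If it were, and if $K_3\leq0$ or the limit were zero, then \eqref{erm} would bound the derivative of $\dot L+2\gamma L$ below by a positive constant. In the remaining case we would have $E\to\infty$ with bounded potential terms. Either way $|\dot L|\to\infty$, which is absurd.

Hence $\sigma,\omega\to0$ and $\dot\rho=\rho^2-r^2+o(1)$. Each level of $\rho$ other than $\pm r$ can eventually be crossed in one direction only, so $\rho$ has a limit. For a global solution the limit must be $\pm r$.

Part 3 follows from \eqref{ratio}, using $|\omega^2-\sigma^2|^{1/2}$ as the second coordinate.
\end{proof}

\subsection{The diagram}
The walls $\mu_1=0$, $K_2=0$, $K_3=0$ and $\{\mu_3=0,\ \mu_1>0\}$ carry the saddle-node, pitchfork and degenerate Hopf bifurcations of \cite{cot}. Together with the new wall $\delta=0$, they cut parameter space into sixteen open strata. The table lists the possible futures of orbits with $\sigma,\omega>0$. It omits the stable manifolds of saddles, which have measure zero. `Early focusing' refers to the time bound in part 2.

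\begin{center}
\begin{tabular}{llcl}
\hline
 & Region & Strata & Future\\ \hline
$\delta>0$ & $\mu_1>0$ & 2 & focusing\\
 & $\mu_1<0,\ \mu_2>nr$ & 3 & focusing\\
 & $\mu_1<0,\ \mu_2<nr$ & 3 & focusing, or $\E_-$\\ \hline
$\delta<0$ & $\mu_1>0,\ \mu_3>0$ & 1 & early focusing, or $\E_\omega$\\
 & $\mu_1>0,\ \mu_3<0$ & 1 & early focusing, or global and unbounded\\
 & $\mu_1<0,\ \mu_3>nr$ & 3 & early focusing, or $\E_\omega$\\
 & $\mu_1<0,\ \mu_3<nr$ & 3 & early focusing, or $\E_-$\\ \hline
\end{tabular}
\end{center}

Nonconstant recurrent motion with both shear and vorticity occurs only on the ray $\mu_1>0$, $\mu_2=\mu_3=0$. We now resolve the neighbourhood of this ray.

\section{The bifurcations of the averaged system}
From here on $n=2$.

\subsection{Averaging the cubic terms}
In \eqref{unf} put
\begin{equation}\label{scale}
\mu=\epsilon^2(1,\nu_2,\nu_3),\qquad X\to\epsilon X,\qquad t\to t/\epsilon .
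\end{equation}
Write $\nu=(\nu_2,\nu_3)$ and $G_i=\nu_i+Q_i$ for $i=2,3$. Up to smooth terms of order $\epsilon^2$,
\begin{equation}\label{scaled}
\rho'=1+\rho^2+\sigma^2-\omega^2+\epsilon\rho Q_1,\quad
\sigma'=\sigma(2\rho+\epsilon G_2),\quad
\omega'=\omega(2\rho+\epsilon G_3).
\end{equation}
For $\omega>\sigma$ define
\[
w=\sqrt{\omega^2-\sigma^2},\qquad h=\frac{1+\rho^2+w^2}{2w}\geq1,\qquad k=\frac{\sigma^2}{w^2},\qquad m=2k(1+k).
\]
Since $(\rho/w)^2+(1/w-h)^2=h^2-1$, we can introduce an angle $\phi$ by
\[
1/w=h+\sqrt{h^2-1}\,\cos\phi,\qquad \rho/w=\sqrt{h^2-1}\,\sin\phi .
\]
The coordinates $(h,k,\phi)$ identify the region $\Omega=\{\omega>\sigma>0,\ h>1\}$ with $\Q\times S^1$, where $\Q=\{h>1,\ k>0\}$. Here $h$ measures the amplitude of the oscillation, and $k$ the relative amount of shear.

We have $w'/w=2\rho+\epsilon\big(G_3-k(G_2-G_3)\big)$, $h_\rho=\rho/w$ and $wh_w=w-h$. Therefore $\phi'=2+O(\epsilon)$ and, up to $O(\epsilon^2)$,
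\begin{equation}\label{slow}
h'=\epsilon\Big[\frac{\rho^2Q_1}{w}+(w-h)\big(G_3-k(G_2-G_3)\big)\Big],\qquad
k'=\epsilon m(G_2-G_3).
\end{equation}
With $\phi$ as the independent variable, this has the form \eqref{std}.

Let $\av{\cdot}$ denote the mean over $\phi$. Laplace's integral for the Legendre polynomials gives
\[
\av{1/w}=h,\qquad\av w=1,\qquad\av{w^2}=h,\qquad\av{w^3}=\tfrac12(3h^2-1).
\]
From $\rho^2=2hw-1-w^2$ we then find
\[
\av{\rho^2}=\av{\rho^2/w}=h-1,\qquad\av{\rho^2w}=\tfrac12(h^2-1),\qquad\av{\rho^4/w}=\tfrac32(h-1)^2 .
\]
Now $Q_i=a_i\rho^2+(b_i+c_ik)w^2$ and $(h-1)^2=(h^2-1)-2(h-1)$. Hence
\begin{align*}
\av{G_i}&=\nu_i-a_i+(a_i+b_i+c_ik)h,\\
\av{(w-h)G_i}&=(a_i-\nu_i)(h-1)+\tfrac12(b_i-a_i+c_ik)(h^2-1),\\
\av{\rho^2Q_1/w}&=-3a_1(h-1)+\tfrac12(3a_1+b_1+c_1k)(h^2-1).
\end{align*}
Substituting in \eqref{slow} and dropping the factor $\epsilon$, we obtain the \emph{averaged system}
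\begin{equation}\label{AS}
h'=(\xi+\eta k)(h-1)+q(k)(h^2-1),\qquad k'=m(k)\big(\eta+g(k)h\big),
\end{equation}
where
\[
g=g_0+ck,\qquad q=q_0+q_1k-\tfrac12ck^2 .
\]
With $a=a_2-a_3$, $b=b_2-b_3$ and $c=c_2-c_3$, the coefficients are
\begin{gather*}
g_0=a+b,\qquad q_0=\tfrac12(3a_1+b_1+b_3-a_3),\qquad q_1=\tfrac12(c_1+c_3+a-b),\\
\xi=a_3-3a_1-\nu_3,\qquad \eta=\nu_2-\nu_3-a .
\end{gather*}
So $(\xi,\eta)$ are affine coordinates on the $\nu$-plane, while $c,g_0,q_0,q_1$ depend only on the cubic terms. We define
\begin{equation}\label{mod}
\D=g_0(g_0-2c-2q_1)+2cq_0,\qquad s=\operatorname{sign}(c\D).
\end{equation}
We call the unfolding \emph{generic} if $c\D\neq0$, and we call $s$ its \emph{modular coefficient}.

\subsection{Uniqueness of the limit cycle}
\begin{theorem}\label{unique}
Let $c\D\neq0$. For every $(\xi,\eta)\in\mathbb R^2$, the system \eqref{AS} has at most one closed orbit in $\Q$. If such an orbit $\Gamma$ exists, then:
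\begin{enumerate}
\item $\Gamma$ is hyperbolic. It attracts if $s=-1$ and repels if $s=+1$.
\item $\Q$ contains one equilibrium inside $\Gamma$ and at most one other, which is a saddle. These are hyperbolic, and there is no saddle connection in $\Q$.
\end{enumerate}
\end{theorem}

The idea of folding a cycle and comparing its two halves comes from Filippov's transformation in the theory of Li\'enard equations; see \cite{zhang,coppel}. The feature that makes such a comparison work here, for all coefficients, is that the mere existence of a cycle forces a convexity property (Step 2).

\begin{proof}
Let $\Gamma$ be any closed orbit in $\Q$, and let $[k_-,k_+]$ be its range of $k$.

\medskip
\emph{Step 1: Reduction.} If $\eta=0$, then $k$ is monotone along every orbit and $\Gamma$ cannot exist. So we may divide the vector field by $-\eta$. This preserves the form \eqref{AS} and multiplies $c\D$ by $(-\eta)^{-3}$. It thus changes $s$ exactly when it reverses time, and we may assume $\eta=-1$.

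At $k_\pm$ we have $g=1/h\in(0,1)$. As $g$ is affine, $0<g<1$ on $[k_-,k_+]$. The same holds at every equilibrium in $\Q$. On the strip $0<g<1$, replace $h$ by
\[
y=\frac{gh-1}{1-g},\qquad\text{so that}\qquad 1+y=\frac{g(h-1)}{1-g}>0 .
\]
Then $k'=m(1-g)y$ and $g(h+1)=1+g+(1-g)y$, while
\[
\frac{y'}{1+y}=\xi-k+q(h+1)+\frac{ck'}{g(1-g)} .
\]
After multiplication by the positive function $g$, the system becomes
\begin{equation}\label{ky}
k'=My,\qquad y'=(1+y)\big(\Delta+(N-\Delta)y\big),
\end{equation}
where $M=mg(1-g)>0$ and
\[
\Delta=q(g+1)+(\xi-k)g,\qquad N=cm+(\xi-k)g+2q .
\]
The polynomial $\Delta$ is cubic, with leading term $-\frac12c^2k^3$. In $N$ the quadratic terms cancel:
\[
N=\xi g_0+2q_0+(2c+c\xi-g_0+2q_1)k .
\]
It follows that
\begin{equation}\label{ND}
gN_k-cN=-\D .
\end{equation}
In particular, $N$ does not vanish identically.

\medskip
\emph{Step 2: The cycle forces $c\Delta_{kk}<0$.} At its extreme points $\Gamma$ has $y=0$ and $k''=M\Delta\neq0$. Hence $\Delta(k_-)>0>\Delta(k_+)$.

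The divergence of the field \eqref{AS}, after division by $m(h^2-1)$, is
\[
\frac{ch}{h^2-1}-\frac{\xi-k}{m(h+1)^2}.
\]
By Dulac's criterion it vanishes somewhere inside $\Gamma$. So $c(\xi-k)>0$ for some $k\in[k_-,k_+]$.

Define $k_\circ$ by $g(k_\circ)=-1$. Then $c(k-k_\circ)>0$ on $[k_-,k_+]$, and adding the two inequalities gives $c(\xi-k_\circ)>0$. Since $\Delta(k_\circ)=k_\circ-\xi$, we have $c\Delta(k_\circ)<0$. Thus $\Delta$ has the signs $+,-,+,-$ at the successive points
\[
-\infty,\ k_\circ,\ k_-,\ k_+\quad(c>0),\qquad\qquad k_-,\ k_+,\ k_\circ,\ +\infty\quad(c<0).
\]
So $\Delta$ has three simple roots. Exactly one, $k_*$, lies in $[k_-,k_+]$. Call the middle root $k_s$ and the remaining one $k_f$. If $g_{\min}>0$ is the minimum of $g$ on $[k_-,k_+]$, then
\begin{equation}\label{roots}
g(k_f)<-1<g(k_s)<g_{\min},\qquad g(k_*)<1 .
\end{equation}
The inflection point $\bar k$ of $\Delta$ is the mean of the roots, so $g(\bar k)<g_{\min}/3$. Since $\Delta_{kk}=-3c\big(g(k)-g(\bar k)\big)$, we conclude that
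\begin{equation}\label{convex}
c\Delta_{kk}<0\quad\text{on }[k_-,k_+].
\end{equation}

\medskip
\emph{Step 3: Folding the cycle.} Over $[k_-,k_+]$, the two parts of the line $y=0$ on either side of $k_*$ are transversals. So $\Gamma$ meets each of them once. It therefore consists of two graphs $y_+(k)>0>y_-(k)$, and it surrounds $(k_*,0)$ and no other equilibrium. The total time that it spends over an interval $dk$ is
\[
d\tau=\Big(\frac1{y_+}-\frac1{y_-}\Big)\frac{dk}{M}.
\]
The divergence of \eqref{ky} is $N+y(M_k+2N-2\Delta)$. The second term is the time derivative of a function of $k$. So the logarithm of the multiplier of $\Gamma$ is
\[
\chi=\int_{k_-}^{k_+}N\,d\tau .
\]

Put
\[
A=\ln\frac{1+y_+}{1+y_-},\qquad B=\ln\frac{y_+}{-y_-}.
\]
Both tend to zero at $k_\pm$, where $\Gamma$ has a quadratic turning point. Along either graph, \eqref{ky} gives
\[
M\frac{d\ln(1+y)}{dk}=\frac{\Delta}{y}+N-\Delta,\qquad
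M\frac{d\ln|y|}{dk}=\frac{\Delta}{y^2}+\frac Ny+N-\Delta .
\]
Subtracting the equations for the two graphs, we find
\begin{equation}\label{AB}
dA=\Delta\,d\tau,\qquad dB=N\,d\tau-\Theta\,dA,\qquad \Theta=-\frac1{y_+}-\frac1{y_-}.
\end{equation}
The definitions of $A$ and $B$ give $y_+=-e^By_-$ and $y_-=-(e^A-1)/(e^A+e^B)$. Hence
\[
\Theta=\Theta(A,B)=1+\frac{e^B-e^{A-B}}{e^A-1},\qquad\text{and}\qquad \Theta_B>0\ \text{ for }A>0 .
\]

By \eqref{AB}, $A$ increases from $0$ to a maximum $A_*$ at $k_*$, and then decreases to $0$. Let $k_1(A)<k_*<k_2(A)$ be the two inverse functions, and set
\[
Z(A)=B(k_1(A))-B(k_2(A)).
\]
Then $Z$ is continuous on $[0,A_*]$ and vanishes at both ends. On $(0,A_*)$ it satisfies
\begin{equation}\label{Z}
\frac{dZ}{dA}=f-\vartheta Z,\qquad f=\frac{N(k_1)}{\Delta(k_1)}-\frac{N(k_2)}{\Delta(k_2)} .
\end{equation}
Here $\vartheta(A)$ is the mean of $\Theta_B(A,\cdot)$ between the two values of $B$. It is positive and continuous on $(0,A_*]$. Changing variable in the integral for $\chi$, and then integrating \eqref{Z}, we obtain
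\begin{equation}\label{chi}
\chi=\int_0^{A_*}f\,dA=\int_0^{A_*}\vartheta Z\,dA .
\end{equation}

\medskip
\emph{Step 4: The sign of $\chi$.} Let $z(A)$ be the zero of the chord of the graph of $\Delta$ between $k_1$ and $k_2$. Because $N$ is affine,
\[
f=\Big(\frac1{\Delta(k_1)}-\frac1{\Delta(k_2)}\Big)N(z),
\]
and the bracket is positive. As $A$ grows, the interval $[k_1,k_2]$ shrinks from both sides. The chord has negative slope, and by \eqref{convex} it moves strictly upwards if $c>0$ and strictly downwards if $c<0$. Hence $cz(A)$ is strictly increasing, and $z\to k_*$ as $A\to A_*$.

Let $I(A)=\exp\big(-\int_A^{A_*}\vartheta\big)\in(0,1]$. Then $d(IZ)/dA=If$, and $IZ$ tends to zero at both ends. So $f$ vanishes at some $A_0\in(0,A_*)$, and $z_0=z(A_0)$ is a zero of $N$. By \eqref{ND}, $g(z_0)N_k=-\D$, so that
\begin{equation}\label{Nsign}
N(k)=-\frac{\D}{g(z_0)}(k-z_0),\qquad g(z_0)>0 .
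\end{equation}
Thus $sf>0$ on $(0,A_0)$ and $sf<0$ on $(A_0,A_*)$. The function $sIZ$ first increases from zero and then decreases to zero. So $sZ>0$ throughout $(0,A_*)$, and \eqref{chi} gives $s\chi>0$. This proves part 1 for every closed orbit.

\medskip
\emph{Step 5: Uniqueness and the equilibria.} The root $k_*$ is the largest root of $\Delta$ if $c>0$, and the smallest if $c<0$. It is therefore the same for all closed orbits. Two of them would be nested and would have the same stability, with no equilibrium between them. By the Poincar\'e-Bendixson theorem, the annulus between them would contain a closed orbit without that stability. This contradicts Step 4, so $\Gamma$ is unique.

The equilibria in $\Q$ correspond to roots of $\Delta$ with $k>0$ and $0<g<1$. By \eqref{roots}, these are $k_*$ and possibly $k_s$. The Jacobian of \eqref{ky} at an equilibrium has determinant $-M\Delta_k$ and trace $N$. By \eqref{Nsign}, $k_*$ is a hyperbolic node or focus whose trace has the sign $-s$. Likewise $k_s$ is a saddle whose trace has the sign $s$.

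A saddle connection would be a loop at $k_s$. It would surround $k_*$, and hence $\Gamma$. The other two separatrices would lie outside the loop, since otherwise the enclosed equilibria would have total index two. The trace at the saddle would then give the loop, from the inside, the same stability as $\Gamma$ \cite[Sect.~6.1]{gh}. A second closed orbit would lie between them, which is impossible.
\end{proof}

In particular, a generic averaged system has no fold of cycles in $\Q$, and no Hopf bifurcation there can produce more than one cycle.

\subsection{Existence of the limit cycle}
For a generic unfolding, let $U$ be the set of $\nu$ for which $\Gamma$ exists. It is open, because $\Gamma$ is hyperbolic.

\begin{proposition}\label{exist}
Let $c\D\neq0$, and suppose that at some $k>0$,
\begin{equation}\label{hopf}
cq<-c^2m,\qquad cq+g^2>gq_k\,(2+cm/q).
\end{equation}
Then $U$ is not empty. For each sign of $s$, these conditions hold on a nonempty open set of cubic terms.
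\end{proposition}

\begin{proof}
Fix this $k$. For each $h>1$, the point $(h,k)$ is an equilibrium of \eqref{AS} when $\eta=-gh$ and $\xi=-\eta k-q(h+1)$. Its Jacobian has
\[
\operatorname{tr}=(q+cm)h-q,\qquad \det=mh(h-1)\big[cq+g^2-gq_k(1+1/h)\big].
\]
By \eqref{hopf}, the trace has a simple zero at $h=q/(q+cm)>1$, and the determinant is positive there. Hopf's theorem gives closed orbits at parameter values arbitrarily close to this point. Their existence requires no condition on the Lyapunov coefficient.

The conditions are open, so one example suffices. Take
\begin{equation}\label{ex}
Q_1=35\sigma^2-30\omega^2,\qquad Q_2=5\omega^2-3\sigma^2,\qquad Q_3=0 .
\end{equation}
Then $g=5+2k$, $q=-15-k^2$ and $\D=-55$, so $s=-1$. At $k=1$, the inequalities \eqref{hopf} read $-32<-16$ and $17>-21$. The Hopf point has $h=2$ and $(\xi,\eta)=(62,-14)$, that is, $\nu=(-76,-62)$. Changing the sign of every $Q_i$ preserves \eqref{hopf} and reverses $s$.
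\end{proof}

\section{The invariant tori of the full system}
We now return to the unfolding \eqref{unf}, including its terms of higher order. For $\K\subset\Omega$, we write $\epsilon\K$ for the corresponding set in the original variables.

\subsection{Existence and uniqueness}
\begin{theorem}\label{tori}
Consider a generic unfolding with $n=2$ and $\mu=\epsilon^2(1,\nu)$. Fix $\nu\in U$ and a compact set $\K\subset\Omega$.
\begin{enumerate}
\item For all small $\epsilon>0$ there is a normally hyperbolic invariant two-torus $\mathbb T_\mu$, on which $\omega>\sigma>0$. It attracts if $s=-1$ and repels if $s=+1$.
\item For all small $\epsilon>0$, every recurrent orbit contained in $\epsilon\K$ either lies on $\mathbb T_\mu$ or is one of at most two hyperbolic periodic orbits.
\item The set of $\mu$ for which $\mathbb T_\mu$ is quasi-periodic has positive measure in every neighbourhood of $0\in\mathbb R^3$.
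\end{enumerate}
Suppose instead that $\nu\notin U$, and that in $\Q$ the system \eqref{AS} has only hyperbolic equilibria and no saddle connection. Then for small $\epsilon$ the recurrent orbits in $\epsilon\K$ are at most three hyperbolic periodic orbits.
\end{theorem}

\begin{proof}
Part 1 follows from Theorems \ref{unique} and \ref{avg}.

For part 2, take $\epsilon_j\to0$ and recurrent orbits in $\epsilon_j\K$. By Theorem \ref{unique}, the averaged system satisfies the last hypothesis of Lemma \ref{chain}. So along a subsequence the sections of these orbits converge to $\Gamma$, or to one of at most two equilibria. For large $j$ they lie in the neighbourhoods of Theorem \ref{avg}. Hence they lie on the torus or on the corresponding periodic orbit. The same argument proves the last assertion, since \eqref{AS} has at most three isolated equilibria in $\Q$.

For part 3, let $\nu$ range over a small closed disc in $U$. The tori exist for $\epsilon$ in a common interval, and their rotation number is continuous in $(\epsilon,\nu)$. By Denjoy's theorem they are quasi-periodic exactly when this number is irrational, which defines a Borel set. By Theorem \ref{avg}, each section $\nu=\text{const}$ of this set has positive measure in every interval $(0,\epsilon_1)$. Fubini's theorem completes the proof, since $(\epsilon,\nu)\mapsto\mu$ is a diffeomorphism onto its image.
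\end{proof}

The stratum $\alpha$ of \cite{cot} is the region of $\mu_1>0$ in which the CV system, with its cubic terms, has a stable limit cycle.

\begin{corollary}\label{conj}
For a nonempty open set of cubic terms, and arbitrary higher terms, there is a set of parameters of positive measure, accumulating at $\mu=0$, on which:
\begin{enumerate}
\item the CV subsystem $\sigma=0$ has a stable limit cycle;
\item this cycle is unstable to perturbations with shear;
\item the full system has an attracting quasi-periodic two-torus.
\end{enumerate}
\end{corollary}

\begin{proof}
The equation for $h$ in \eqref{AS} at $k=0$ is the averaged CV equation. For the example \eqref{ex} at its Hopf point, it reads $h'=(h-1)(47-15h)$. This has a hyperbolic sink at $h=47/15$, which gives the stable cycle. The transverse rate there is $2(\eta+g_0h)=10/3>0$. Both properties persist for nearby cubic terms and nearby $\nu$, and $U$ contains an open set of such $\nu$. Now apply Theorem \ref{tori} with $s=-1$, taking the disc in its proof inside this set.
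\end{proof}

\subsection{Parameters outside the scaling}
The scaling \eqref{scale} covers the region where $\mu_2$ and $\mu_3$ are of order $\mu_1$. On compact parts of $\Omega$, no oscillation is lost by this restriction.

\begin{proposition}
Let $n=2$. For any unfolding and any compact $\K\subset\Omega$, there is a constant $C$ with the following property. If $\mu_1>0$, $|\mu|<1/C$ and $|\mu_2|+|\mu_3|>C\mu_1$, then every recurrent orbit contained in $\sqrt{\mu_1}\,\K$ is an equilibrium.
\end{proposition}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $C\to\infty$. Put $\epsilon=\sqrt{\mu_1}$ and $\lambda=(\mu_2,\mu_3)/\epsilon$, so that $\epsilon/|\lambda|\to0$. Along each orbit $\ln\sigma$ and $\ln\omega$ are bounded, and their derivatives are $\mu_2+O(\epsilon)$ and $\mu_3+O(\epsilon)$. So $\lambda$ is bounded, and we may assume $\lambda\to\lambda^*$. After rescaling $X$ and $t$ as in \eqref{scale}, the system is an $O(\epsilon)$ perturbation of \eqref{quad} with parameters $(1,\lambda)$.

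If $\lambda^*=0$, we average with $|\lambda|$ as the small parameter. Along a subsequence this gives \eqref{AS} with $g=q=0$ and $(\xi,\eta)\neq0$. Then $k$ or $h$ is strictly monotone, and $\Q$ contains no compact invariant set. This contradicts Lemma \ref{chain}.

If $\lambda^*\neq0$, a subsequence of the orbit closures converges to a compact invariant set of \eqref{quad} in $\K$. By \eqref{ratio}, the two components of $\lambda^*$ are equal. The energy $E$ is then strictly monotone on nonconstant orbits, and each plane $\sigma=\kappa\omega$ with $\kappa<1$ contains one equilibrium with $\omega>0$. So the limit set consists of these equilibria. They form a normally hyperbolic curve, since in each plane the trace is nonzero and the determinant is positive. By Fenichel's theorem \cite{fen}, the complete orbits of a nearby system that stay near a compact arc of this curve lie on a locally invariant arc. A recurrent orbit on an arc is an equilibrium, a contradiction.
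\end{proof}

\section{Metamorphoses of congruences in spacetime}
\subsection{Shear against vorticity}
In the quadratic CV family no orbit with $\omega>0$ focuses. Theorem \ref{global} shows that this protection is lost on crossing the wall $\delta=0$ with $\mu_1>0$. For $\delta>0$, vorticity only delays the bound on the focusing time, by an amount logarithmic in $\omega_0/\sigma_0$.

Similarly, Corollary \ref{conj} shows that the stable cycle of the CV diagram need not attract in the full system. There can instead be an attracting motion with two frequencies. In it the congruence pulsates with a period close to $\pi/\sqrt{\mu_1}$, while the amplitude and the ratio $\sigma/\omega$ oscillate on the longer time scale $1/\mu_1$.

\subsection{Realization by exact solutions}
The vorticity equation in \eqref{sachs} has no curvature term. It is therefore not evident that the orbits of \eqref{unf} describe actual congruences. They do, after a near-identity change of $\rho$. We use the classical fact that a plane wave can carry any tidal matrix along a null geodesic \cite{pen76,hs}.

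\begin{theorem}\label{wave}
Let $n=2$, fix $\nu$ and a compact $\K\subset\Omega$, and let $\epsilon$ be small. Let $X(t)$ be a complete orbit of \eqref{unf} in $\epsilon\K$, for instance an orbit on $\mathbb T_\mu$. Put $\hat\rho=\dot\omega/(2\omega)=\rho+O(\epsilon^2)$. Then there is a geodesically complete solution of the Einstein equations on $\mathbb R^4$, with null dust of positive density, which is filled by a null geodesic congruence without caustics. The optical scalars on every ray are $(\hat\rho,\sigma,\omega)(t)$.
\end{theorem}

\begin{proof}
Define $\mathcal R(t)$ and $\mathcal W(t)$ by requiring that $(\hat\rho,\sigma,\omega)$ solve the first two equations of \eqref{sachs}. The third holds by the definition of $\hat\rho$. On $\epsilon\K$ the function $\hat\rho-\rho$ has gradient $O(\epsilon)$, and $\dot X=O(\epsilon^2)$. Hence $\mathcal R=\epsilon^2+O(\epsilon^3)>0$.

Let $S=\operatorname{diag}(1,-1)$, and let $J$ be the rotation by $\pi/2$. Put
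\[
\mathsf B=\hat\rho\,\mathbf 1+\sigma S+\omega J,\qquad \mathsf H=\mathcal R\,\mathbf 1+\mathcal WS .
\]
Since $SJ=-JS$, the Sachs equations say that $\dot{\mathsf B}=\mathsf B^2+\mathsf H$. Consider the metric
\[
ds^2=-2\,dt\,dv-x^\top\mathsf H(t)x\,dt^2+|dx|^2,\qquad x\in\mathbb R^2 .
\]
Its Ricci tensor is $2\mathcal R\,dt^2$, which is that of null dust with positive density. Along a geodesic, $t$ is an affine function of the parameter, $x$ obeys a linear equation, and $v$ follows by quadrature. So the metric is geodesically complete.

Let $\dot{\mathsf Y}=-\mathsf B\mathsf Y$ with $\mathsf Y(0)=\mathbf 1$. Then $\mathsf Y$ is always invertible, and $\ddot{\mathsf Y}=-\mathsf H\mathsf Y$. The curves
\[
x=\mathsf Y(t)x_0,\qquad v=v_0+\tfrac12x\cdot\dot x
\]
are null geodesics with affine parameter $t$. The map $(t,v_0,x_0)\mapsto(t,v,x)$ is a diffeomorphism of $\mathbb R^4$, so they form a global congruence. Its tangent is $l=\partial_t+\dot v\,\partial_v-(\mathsf Bx)^i\partial_i$. In the orthonormal screen $e_i=\partial_i+\dot x^i\partial_v$, the inner product of $\nabla_{e_j}l$ with $e_i$ is $-\mathsf B_{ij}$, which is the claim.
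\end{proof}

There is no conflict with the singularity theorems, whose proofs use congruences without vorticity. Note also that the metric depends on the chosen orbit. The attraction to $\mathbb T_\mu$ is a property of the feedback law \eqref{unf}, and is not a statement about nearby congruences in one fixed spacetime.

\section{Discussion}
The NPR and CV diagrams are two invariant faces of a single three-dimensional picture. At quadratic order, the sign of $\mu_2-\mu_3$ selects the face that governs the future. Near the integrable ray the cubic terms can balance shear against vorticity, and a torus results. Although there are nine cubic coefficients, the averaged system allows only one cycle, and the sign of $c\D$ decides whether it attracts.

The results have definite limits. We do not claim that \eqref{quad} or \eqref{unf} is topologically versal: Theorem \ref{global} classifies asymptotic behaviour, and the resonances on the torus can depend on terms of every order. The results on tori are for null congruences. Their uniqueness holds on compact subsets of $\Omega$, for fixed $\nu$ and small $\epsilon$. It does not cover the thin parameter layers in which a torus may break up near a saddle connection. Perturbations that break the reflection symmetries, such as a constant Weyl term, are not treated, and neither is the Oppenheimer-Snyder problem of \cite{cot}.

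Finally, we have proved the positive-measure part of the conjecture of \cite{cot}, but not the density part. Density is not to be expected in general: if the torus carries a hyperbolic periodic orbit at one parameter value, then its rotation number is rational on a whole neighbourhood of that value.

\begin{thebibliography}{99}
\bibitem{pen65} R. Penrose, Gravitational collapse and space-time singularities, Phys. Rev. Lett. 14 (1965) 57.
\bibitem{hp70} S. W. Hawking and R. Penrose, The singularities of gravitational collapse and cosmology, Proc. Roy. Soc. A 314 (1970) 529.
\bibitem{sachs} R. K. Sachs, Gravitational waves in general relativity VI, Proc. Roy. Soc. A 264 (1961) 309.
\bibitem{cot} S. Cotsakis, Bifurcation diagrams for spacetime singularities and black holes, arXiv:2311.16000.
\bibitem{zol} H. \.Zo\l\k{a}dek, On the versality of a family of symmetric vector fields in the plane, Math. USSR Sbornik 48 (1984) 463.
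\bibitem{cotrev} S. Cotsakis, Structural stability and general relativity, arXiv:2412.04283.
\bibitem{cotfl} S. Cotsakis, Friedmann-Lema\^itre universes and their metamorphoses, arXiv:2411.17286.
\bibitem{cot26} S. Cotsakis, Persistence and transition varieties in scalar field cosmology, arXiv:2604.05617.
\bibitem{hs} J. Holland and G. Sparling, Sachs equations and plane waves I: Rosen universes, arXiv:2402.07036; III: Microcosms, arXiv:2412.10990.
\bibitem{pnc} P. C. C. R. Pereira, D. D. Novaes and M. R. C\^andido, A mechanism for detecting normally hyperbolic invariant tori in differential equations, J. Math. Pures Appl. 177 (2023) 1.
\bibitem{np} D. D. Novaes and P. C. C. R. Pereira, Invariant tori via higher order averaging method: existence, regularity, convergence, stability, and dynamics, Math. Ann. 389 (2024) 543; arXiv:2305.11821.
\bibitem{agn} L. Q. Arakaki, L. F. S. Gouveia and D. D. Novaes, Normally hyperbolic limit tori near monodromic singularities in 3D polynomial vector fields, arXiv:2507.17932.
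\bibitem{gh} J. Guckenheimer and P. Holmes, Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields (Springer, 1983).
\bibitem{hps} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Mathematics 583 (Springer, 1977).
\bibitem{conley} C. Conley, Isolated Invariant Sets and the Morse Index (American Mathematical Society, 1978).
\bibitem{pinney} E. Pinney, The nonlinear differential equation $y''+p(x)y+cy^{-3}=0$, Proc. Amer. Math. Soc. 1 (1950) 681.
\bibitem{zhang} Zhang Zhifen, Proof of the uniqueness theorem of limit cycles of generalized Li\'enard equations, Appl. Anal. 23 (1986) 63.
\bibitem{coppel} W. A. Coppel, Some quadratic systems with at most one limit cycle, Dynamics Reported 2 (1989) 61.
\bibitem{fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979) 53.
\bibitem{pen76} R. Penrose, Any space-time has a plane wave as a limit, in: Differential Geometry and Relativity (Reidel, 1976), p. 271.
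\end{thebibliography}
\end{document}
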